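\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\Hs}{H^1(\RN)}
\newcommand{\Hr}{H^1_r(\RN)}
\newcommand{\tI}{\tilde I}
\DeclareMathOperator{\Div}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Ground states for quasilinear scalar field equations]
{A short proof of the existence of ground states\\
for a quasilinear scalar field equation from nonlinear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J62, 35J20, 35Q60}
\keywords{Quasilinear elliptic equation, ground state, mountain pass theorem}

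\begin{document}

\begin{abstract}
We give a short proof of the existence theorems of Pomponio and Watanabe for
a quasilinear equation from nonlinear optics with a nonlinearity of
Berestycki--Lions type. A single application of the mountain pass theorem, to
a functional with a penalized dilation variable, gives a positive radial
solution. Two explicit paths then show that this same solution is a radial
ground state and, if the coefficient of the operator is non-increasing, a
ground state. Neither elliptic regularity theory nor a Pohozaev manifold is
needed, and the hypotheses on the operator are weakened.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq}
\begin{cases}
\displaystyle
-\Div\left\{\phi\left(\frac{u^2+|\n u|^2}{2}\right)\n u\right\}
+\phi\left(\frac{u^2+|\n u|^2}{2}\right)u=g(u) & \text{in }\RN,\\
u(x)\to0 & \text{as }|x|\to+\infty,
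\end{cases}
\end{equation}
with $N\ge3$. Pomponio and Watanabe \cite{PW} proved that it has non-trivial
solutions and ground states for a very general $g$. Our aim is to reach all
four of their existence theorems by one short argument.

The coefficient $\phi$, with primitive $\Phi(s)=\int_0^s\phi$, is subject to
two conditions:
\begin{itemize}
\item[($\phi$1)] $\phi\in C([0,+\infty))$, and $\phi_0\le\phi\le\phi_1$ for
some constants $0<\phi_0<\phi_1$;
\item[($\phi$2)] $t\mapsto\Phi(t^2/2)$ is strictly convex on $\R$.
\end{itemize}
A model case is $\phi(s)=K+(1+s)^{-\alpha}$ with $K>0$ and
$0\le\alpha\le\frac12$. Operators of this kind go back to the work of Stuart
and Zhou on self-trapped beams in a self-focusing dielectric \cite{SZ}. They
were studied on bounded domains in \cite{JR,Stu}, and sign-changing solutions
of a related equation are considered in \cite{ZY}.

Write $G(s)=\int_0^sg$ and $p=2^*=\frac{2N}{N-2}$. The conditions on $g$ are
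those of \cite{PW}, which are modelled on \cite{BL}:
\begin{itemize}
\item[(g1)] $g\in C(\R,\R)$ is odd;
\item[(g2)] $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s=-m$,
where $m>-\phi_0$;
\item[(g3)] $\limsup_{s\to+\infty}g(s)/s^{p-1}\le0$;
\item[(g4)] $G(\zeta)>\Phi(\zeta^2/2)$ for some $\zeta>0$.
\end{itemize}

We call $u\in\Hs$ a \emph{solution} if $g(u)\in L^1_{\rm loc}(\RN)$ and the
equation in \eqref{eq} holds in the sense of distributions. The solution that
we construct tends to zero at infinity, but we do not ask this of the
solutions with which it is compared. We shall see that every solution is
bounded, and therefore has finite energy
\[
I(u):=\irn\Phi\left(\frac{u^2+|\n u|^2}{2}\right)dx-\irn G(u)\,dx .
\]
The basic existence result is the following.

\begin{theorem}\label{main1}
Under {\rm($\phi$1)}, {\rm($\phi$2)} and {\rm(g1)--(g4)}, problem \eqref{eq}
has a non-negative, non-trivial radial solution.
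\end{theorem}

For $m<0$, \cite{PW} requires $\Phi(t^2/2)+mt^2/2$ to be strictly convex.
This implies ($\phi$2), and we shall not need it.

H\"older continuity of the gradient is obtained in \cite{PW} under the
following condition, which also implies ($\phi$2):
\begin{itemize}
\item[($\phi$3)] $\phi\in C^1([0,+\infty))$, $s|\phi'(s)|$ is bounded, and
$\phi(s)+2s\phi'(s)\ge\phi_0$ for all $s\ge0$.
\end{itemize}

\begin{theorem}\label{main2}
Under {\rm($\phi$1)}, {\rm($\phi$2)} and {\rm(g1)--(g4)}, problem \eqref{eq}
has a positive radial solution $u\in C^1(\RN)$. If {\rm($\phi$3)} holds, then
$u\in C^{1,\sigma}(\RN)$ for every $\sigma\in(0,1]$.
\end{theorem}

A \emph{radial ground state} is a non-trivial radial solution whose energy is
least among all non-trivial radial solutions, including those that change
sign.

\begin{theorem}\label{main3}
Under {\rm($\phi$1)}, {\rm($\phi$2)} and {\rm(g1)--(g4)}, problem \eqref{eq}
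has a radial ground state with all the properties listed in
Theorem~\ref{main2}.
\end{theorem}

A \emph{ground state} is a non-trivial solution whose energy is least among
all non-trivial solutions. To find one, \cite{PW} assumes ($\phi$3), that
$\phi\in C^2$, and three inequalities involving $\phi''$. One of them is
$3\phi'(s)+2s|\phi''(s)|\le0$, which forces $\phi'\le0$. This consequence is
all that we use.

\begin{theorem}\label{main4}
Suppose that {\rm($\phi$1)}, {\rm($\phi$2)} and {\rm(g1)--(g4)} hold and that
$\phi$ is non-increasing. Then problem \eqref{eq} has a ground state with all
the properties listed in Theorem~\ref{main2}. In particular, it is positive
and radial.
\end{theorem}

Theorems \ref{main1}--\ref{main4} contain Theorems 1.1--1.4 of \cite{PW},
respectively. We do not know whether monotonicity of $\phi$ can be removed
from the last one.

Let us compare the two proofs. In \cite{PW}, the nonlinearity is truncated
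and split into two parts. A localized Palais--Smale sequence is built for
$I(u(e^{-\theta}\cdot))$, using the extra variable $\theta$ of Jeanjean
\cite{J} and Hirata, Ikoma and Tanaka \cite{HIT}. Its convergence comes from
the compactness lemma of Strauss, a monotonicity lemma \cite{DM} and the
Brezis--Lieb lemma. Quasilinear regularity theory then leads to the Pohozaev
identity, and two further minimizations give the two kinds of ground state.
The second takes place on the Pohozaev set. Showing that this set is a
natural constraint requires regularity and a Pohozaev identity for a second
quasilinear equation, and this accounts for conditions on $\phi''$. A scheme
of the same type is used for a different equation in the recent paper
\cite{PW2}.

Our argument has three parts. First, a De Giorgi iteration bounds a solution
in terms of $\|\n u\|_2$ alone. We may therefore freeze $g$ above a large
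level, which gives it linear growth and loses no solution of low energy.
Second, we keep the extra variable of \cite{J,HIT} but add the penalty
$\theta^2$ to the functional. This leaves the mountain pass level $c$
unchanged and makes \emph{every} Palais--Smale sequence compact, so no
localization is needed. We obtain a solution $u$ with $I(u)\le c$. Third, we
do not minimize at all. Following the principle of Jeanjean and Tanaka
\cite{JT}, we associate with a competing solution $v$ a path on which the
energy never exceeds $I(v)$, and conclude that $c\le I(v)$. For non-increasing
$\phi$ we use their dilation path, after a symmetrization. For general $\phi$
and radial $v$ we replace dilation by a translation of the profile of $v$ in
the radial variable, along which the energy can be computed exactly.

This last path recalls the one-dimensional construction in \cite{JT2}, and
the computation is close in spirit to Espinosa's tunneling potential
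\cite{E}. We obtain the Pohozaev identity by freezing the right-hand side and
varying the domain, a known device; see \cite{WZ} and the references there.
Apart from basic facts on Sobolev spaces, we quote only the mountain pass
theorem and the approximation of Schwarz symmetrization by polarizations.

Section~\ref{se2} contains two lemmas on the operator. Theorems \ref{main1},
\ref{main2}, \ref{main3} and \ref{main4} are proved in Sections \ref{se3},
\ref{se4}, \ref{se5} and \ref{se6}, respectively.

Throughout, ($\phi$1), ($\phi$2) and (g1)--(g4) are in force. We write
$\|\cdot\|_q$ for the norm of $L^q(\RN)$, $\|\cdot\|$ for that of $\Hs$,
$\Hr$ for the subspace of radial functions, and $B_\rho$ for the ball of
radius $\rho$ about the origin. Integrals with no stated domain are over
$\RN$, and $C$ denotes positive constants that may vary. Finally,
\[
Du:=(u,\n u),\quad \phi[u]:=\phi\Big(\frac{|Du|^2}{2}\Big),\quad
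\Psi(u):=\int\Phi\Big(\frac{|Du|^2}{2}\Big),\quad
T(u):=\int\phi[u]\,|\n u|^2 .
\]

\section{Two properties of the operator}\label{se2}

By ($\phi$1) and ($\phi$2), the function $A(\xi)=\Phi(|\xi|^2/2)$ is of class
$C^1$ and strictly convex on $\R^{N+1}$. Its gradient
$a(\xi)=\phi(|\xi|^2/2)\xi$ is therefore continuous and strictly monotone,
and
\[
A(\xi)\ge\tfrac{\phi_0}{2}|\xi|^2,\qquad
a(\xi)\cdot\xi\ge\phi_0|\xi|^2,\qquad |a(\xi)|\le\phi_1|\xi| .
\]
Hence $\Psi$ is convex and $C^1$ on $\Hs$, with
$\Psi'(u)[\varphi]=\int a(Du)\cdot D\varphi$, and $T$ is continuous.

The first lemma is the usual argument for monotone operators; compare
\cite{DM}.

\begin{lemma}\label{lem:mono}
If $u_n\rightharpoonup u$ in $\Hs$ and $\Psi'(u_n)[u_n-u]\to0$, then a
subsequence of $\{u_n\}$ converges strongly to $u$.
\end{lemma}

\begin{proof}
The functions $d_n=(a(Du_n)-a(Du))\cdot(Du_n-Du)$ are non-negative, and
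$\int d_n\to0$. Along a subsequence, $d_n\to0$ a.e.\ and $d_n\le d$ for some
$d\in L^1(\RN)$. Since $d_n\ge\phi_0|Du_n|^2-2\phi_1|Du_n||Du|$, we get
\[
|Du_n|^2\le C\,(d+|Du|^2).
\]
Thus $\{Du_n(x)\}$ is bounded for a.e.\ $x$, and by strict monotonicity its
only limit point is $Du(x)$. Dominated convergence finishes the proof.
\end{proof}

The second lemma uses only an upper bound on the nonlinearity.

\begin{lemma}\label{lem:bound}
For every $R>0$ there is $\eps(R)>0$, depending only on $R$, $N$ and
$\phi_0$, with the following property. Let $f\in C(\R,\R)$ and $t>0$ satisfy
$f(s)\le\eps(R)s^{p-1}$ for $s\ge t$. If $u$ is a solution with $f$ in place
of $g$, and $\|\n u\|_2\le R$, then $u\le2t$ a.e.
\end{lemma}

\begin{proof}
Let $S$ be a constant with $\|\cdot\|_p\le S\|\n\cdot\|_2$. Put
$\kappa=2^{-1/(p-2)}<1$ and define $\eps=\eps(R)$ by
$4S^2\phi_0^{-1}\eps\,(SR)^{p-2}=\kappa$. For $j\ge0$ set
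\[
t_j=(2-2^{-j})t,\qquad w=(u-t_j)^+,\qquad y_j=\|u\|_{L^p(\{u>t_j\})}.
\]
Take $\varphi_n\in C_c^\infty(\RN)$ with $\varphi_n\to w$ in $\Hs$. The
functions $w_n=\min\{w,\varphi_n^+\}$ are bounded and compactly supported, so
by mollification they are admissible test functions. They satisfy
$0\le w_n\le w$ and converge to $w$ in $\Hs$. Testing with $w_n$, using the
upper bound on $f$ and letting $n\to+\infty$, we find
\[
\phi_0S^{-2}\|w\|_p^2\le\Psi'(u)[w]\le\eps\int|u|^{p-1}w
\le\eps\,y_j^{p-1}\|w\|_p .
\]
On $\{u>t_{j+1}\}$ we have $u\le2^{j+2}w$, and so
\[
y_{j+1}\le4S^2\phi_0^{-1}\eps\,2^j\,y_j^{p-1}.
\]
As $y_0\le SR$, induction gives $y_j\le SR\,\kappa^j\to0$. Hence $\{u>2t\}$
is a null set.
\end{proof}

By (g1) and (g3), the lemma applies to $u$ and to $-u$ for any solution $u$
of \eqref{eq}. So $u$ is bounded, and (g2) gives $|g(u)|\le C|u|$. In
particular $g(u)\in L^2(\RN)$, $G(u)\in W^{1,1}(\RN)$, and
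\begin{equation}\label{weak}
\Psi'(u)[\varphi]=\int g(u)\varphi\qquad\text{for all }\varphi\in\Hs .
\end{equation}

\section{A penalized functional and existence of a non-negative solution}
\label{se3}

We begin by fixing the truncation. As in \cite{BL}, let
$z(x)=\zeta\min\{1,(\rho+1-|x|)^+\}$. Then
\[
I(z)=|B_\rho|\big(\Phi(\zeta^2/2)-G(\zeta)\big)+O(\rho^{N-1}),
\]
so by (g4) we can fix $\rho$ such that $I(z)<0$. Define $E\ge0$ and $R>0$ by
\[
E=\max_{0\le t\le1}I(tz),\qquad \phi_0R^2=NE+1 .
\]
By (g3) there is $k\ge\zeta$ such that $g(s)\le\eps(R)s^{p-1}$ for
$s\ge k/2$. Put
\[
h(s)=g(\min\{s^+,k\}),\qquad H(s)=\int_0^sh,\qquad
\tI(u)=\Psi(u)-\int H(u).
\]
Then $h(s)\le\eps(R)s^{p-1}$ for $s\ge k/2$ as well, and $\tI(u)=I(u)$
whenever $0\le u\le k$. By (g2), there are $\delta\in(0,\phi_0)$ and $s_0>0$
such that
\begin{equation}\label{h}
|h(s)|\le C|s|\ \text{ on }\R,\qquad
h(s)s\le(\phi_0-\delta)s^2\ \text{ for }|s|\le s_0 .
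\end{equation}
Consequently $\tI$ is $C^1$ on $\Hs$ and
$H(s)\le\frac{\phi_0-\delta}{2}s^2+C|s|^p$. The Sobolev inequality yields
\begin{equation}\label{coer}
\tI(u)\ge\frac{\delta}{2}\|u\|^2-C\|\n u\|_2^p .
\end{equation}

\begin{lemma}\label{lem:comp}
Every bounded sequence $\{v_n\}\subset\Hr$ with $\tI'(v_n)\to0$ in $(\Hr)'$
has a strongly convergent subsequence.
\end{lemma}

\begin{proof}
We may assume that $v_n\rightharpoonup v$. Radial functions satisfy
$|v_n(x)|\le C\|v_n\|\,|x|^{(1-N)/2}$ (see \cite{Str}). So for all large
$\rho$ we have $|v_n|\le s_0$ outside $B_\rho$, for every $n$. Let
$\eta(x)=\min\{1,(|x|/\rho-1)^+\}$. By \eqref{h},
\[
o(1)=\tI'(v_n)[\eta v_n]\ge\delta\int\eta v_n^2-\frac{\phi_1}{\rho}\|v_n\|^2 ,
\]
whence $\limsup_n\int_{|x|>2\rho}v_n^2\le C/\rho$. Together with Rellich's
theorem, this gives $v_n\to v$ in $L^2(\RN)$. Therefore
\[
\Psi'(v_n)[v_n-v]=\tI'(v_n)[v_n-v]+\int h(v_n)(v_n-v)\to0,
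\]
and Lemma~\ref{lem:mono} applies.
\end{proof}

For a $C^1$ functional $F$ on a Banach space $X$ with $F(0)=0$, write
\[
\Gamma(F)=\{\gamma\in C([0,1],X)\ ;\ \gamma(0)=0,\ F(\gamma(1))<0\},\qquad
c(F)=\inf_{\gamma\in\Gamma(F)}\max_{[0,1]}F\circ\gamma .
\]
We use the mountain pass theorem in this form
\cite[Theorems 2.8 and 2.9]{W}: \emph{if $\Gamma(F)\ne\emptyset$ and
$c(F)>0$, then there are $x_n\in X$ with $F(x_n)\to c(F)$ and $F'(x_n)\to0$.}

Regard $\tI$ as a functional on $\Hr$ and let $c=c(\tI)$. Estimate
\eqref{coer} and the path $t\mapsto tz$ show that
\[
0<c\le E .
\]

\begin{proposition}\label{prop:ex}
Problem \eqref{eq} has a radial solution $u\not\equiv0$ with $0\le u\le k$
and $I(u)\le c$.
\end{proposition}

\begin{proof}
On $\R\times\Hr$ consider the $C^1$ functional
\[
J(\theta,v)=\tI\big(v(e^{-\theta}\cdot)\big)+\theta^2
=e^{N\theta}\int\big\{A(v,e^{-\theta}\n v)-H(v)\big\}+\theta^2 .
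\]
Paths with $\theta\equiv0$ show that $c(J)\le c$. Conversely, if
$(\theta,\gamma)\in\Gamma(J)$, then $t\mapsto\gamma(t)(e^{-\theta(t)}\cdot)$
belongs to $\Gamma(\tI)$, and $\tI$ along it is at most $J(\theta,\gamma)$.
So $c(J)=c$, and there are $(\theta_n,u_n)$ with $J(\theta_n,u_n)\to c$ and
$J'(\theta_n,u_n)\to0$. In terms of $v_n=u_n(e^{-\theta_n}\cdot)$, the limits
of $J$ and $\partial_\theta J$ read
\begin{equation}\label{ps}
\tI(v_n)+\theta_n^2\to c,\qquad N\tI(v_n)-T(v_n)+2\theta_n\to0 .
\end{equation}
Eliminating $\tI(v_n)$, we obtain
\begin{equation}\label{key}
T(v_n)+N\theta_n^2-2\theta_n\to Nc .
\end{equation}
Since $T(v_n)\ge\phi_0\|\n v_n\|_2^2$, both $\theta_n$ and $\|\n v_n\|_2$ are
bounded. Then $\|v_n\|$ is bounded, by \eqref{coer} and \eqref{ps}. Because
$\theta_n$ is bounded and
$\tI'(v_n)[\varphi]=\partial_vJ(\theta_n,u_n)[\varphi(e^{\theta_n}\cdot)]$,
we also have $\tI'(v_n)\to0$ in $(\Hr)'$.

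By Lemma~\ref{lem:comp} we may assume that $v_n\to u$ in $\Hr$ and
$\theta_n\to\theta$. Then $\tI(u)=c-\theta^2\le c$. If $u$ were zero,
\eqref{ps} would give $\theta=0$ and then $c=0$, which is false. The gradient
of $\tI$ in $\Hs$ at $u$ is radial, by rotation invariance, and it is
orthogonal to $\Hr$. So it vanishes, and $u$ solves the equation with $h$ in
place of $g$. Testing with $\min\{u,0\}$ gives $u\ge0$.

Finally $N\theta^2-2\theta\ge-1$, so \eqref{key} gives
$\phi_0\|\n u\|_2^2\le NE+1$, that is, $\|\n u\|_2\le R$.
Lemma~\ref{lem:bound} with $f=h$ and $t=k/2$ shows that $u\le k$. Hence
$h(u)=g(u)$ and $\tI(u)=I(u)$. Being radial, $u$ tends to zero at infinity.
\end{proof}

This proves Theorem~\ref{main1}. In the rest of the paper, $u$ denotes the
solution given by Proposition~\ref{prop:ex}.

\section{Regularity and positivity of radial solutions}\label{se4}

For radial solutions, both properties can be read off from an ordinary
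differential equation. We identify a radial function $v$ with its profile
$v(r)$, $r=|x|$.

\begin{proposition}\label{prop:reg}
Let $v$ be a radial solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(i)] $v\in C^1(\RN)$, and $v(r),v'(r)\to0$ as $r\to+\infty$.
\item[\rm(ii)] If {\rm($\phi$3)} holds, then $\n v$ is bounded and Lipschitz
on $\RN$.
\item[\rm(iii)] If $v\ge0$ and $v\not\equiv0$, then $v>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $w=\phi[v]v'$ and $q=\phi[v]v-g(v)$, so that $|q|\le C|v|\le C$.
Radial test functions in \eqref{weak} give
\begin{equation}\label{ode}
r^{N-1}w(r)=\int_0^rt^{N-1}q(t)\,dt .
\end{equation}
Thus $|w|\le Cr$, and $w'=q-(N-1)w/r$ is bounded. Being Lipschitz and square
integrable on $(1,+\infty)$, $w$ tends to zero at infinity. Since
$|v'|\le|w|/\phi_0$, the profile $v$ is Lipschitz on $[0,+\infty)$, and $v$
and $v'$ tend to zero at infinity too.

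Now $w=\beta(v,v')$, where $\beta(s,b)=\phi\big(\frac{s^2+b^2}{2}\big)b$. The
function $\beta$ is continuous and strictly increasing in $b$, and
$|\beta(s,b)|\ge\phi_0|b|$. So $(s,b)\mapsto(s,\beta(s,b))$ is a proper
continuous bijection of $\R^2$, hence a homeomorphism. Therefore $v'$ is
continuous on $[0,+\infty)$ with $v'(0)=0$, and $v\in C^1(\RN)$.

(ii) Let $\varsigma=(s^2+b^2)/2$. By ($\phi$3),
\[
\partial_b\beta=\phi(\varsigma)+b^2\phi'(\varsigma)
\ge\min\{\phi(\varsigma),\,\phi(\varsigma)+2\varsigma\phi'(\varsigma)\}\ge\phi_0,
\qquad |\partial_s\beta|\le\varsigma|\phi'(\varsigma)|\le C .
\]
Hence $\phi_0|v'(r)-v'(t)|\le|w(r)-w(t)|+C|v(r)-v(t)|\le C|r-t|$. As
$v'(0)=0$, the field $\n v=v'(r)x/r$ is Lipschitz. It is bounded by (i).

(iii) Suppose that $v(r_0)=0$. Then $v'(r_0)=0$ and $w(r_0)=0$, so the
integral in \eqref{ode} may be started at $r_0$. For small $\eps>0$, let $M$
be the maximum of $v$ on $\{r\ge0\ ;\ |r-r_0|\le\eps\}$. On this interval
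\eqref{ode} gives $|v'|\le C\eps M$, so $M\le C\eps^2M$ and $M=0$. The zero
set of $v$ is thus open and closed, hence empty.
\end{proof}

Theorem~\ref{main2} follows by applying Proposition~\ref{prop:reg} to $u$.

\section{Radial translations and existence of a radial ground state}
\label{se5}

We first derive the Pohozaev identity. Convexity takes the place of
regularity here.

\begin{lemma}\label{lem:poho}
Let $v$ be any solution of \eqref{eq} and let $\ell=A(Dv)-G(v)$. For every
$X\in C_c^\infty(\RN,\RN)$,
\begin{equation}\label{inner}
\int\ell\,\Div X=\int\phi[v]\sum_{i,j=1}^N\partial_iv\,\partial_jv\,\partial_iX_j .
\end{equation}
In particular,
\begin{equation}\label{poho}
N\,I(v)=T(v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $v$ minimizes the convex functional
$\varphi\mapsto\Psi(\varphi)-\int g(v)\varphi$ on $\Hs$. We differentiate
this functional at $t=0$ along $v^t(x)=v(x+tX(x))$. The substitution
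$y=x+tX(x)$ gives
\[
\Psi(v^t)=\int A\big(v,M_t^{\mathsf T}\n v\big)(\det M_t)^{-1}\,dy,
\]
where $M_t(y)$ is the Jacobian matrix of the substitution at $x=x(y)$.
Uniformly in $y$, we have $(M_t)_{ji}=\delta_{ij}+t\,\partial_iX_j(y)+O(t^2)$.
By dominated convergence,
\[
\frac{d}{dt}\Psi(v^t)\Big|_{t=0}
=\int\phi[v]\sum_{i,j}\partial_iv\,\partial_jv\,\partial_iX_j-\int A(Dv)\Div X .
\]
Moreover $(v^t-v)/t\to X\cdot\n v$ in $L^2(\RN)$, so
\[
\frac{d}{dt}\int g(v)v^t\,\Big|_{t=0}=\int X\cdot\n G(v)=-\int G(v)\Div X .
\]
By minimality the two derivatives agree, which is \eqref{inner}. To get
\eqref{poho}, take $X=\chi(x/n)x$, where $\chi\in C_c^\infty(\RN)$ equals $1$
near the origin, and let $n\to+\infty$.
\end{proof}

If $v$ is a solution with $I(v)\le c$, then
$\phi_0\|\n v\|_2^2\le NE$ by \eqref{poho}. Lemma~\ref{lem:bound}, applied to
$\pm v$ with $t=k/2$, shows that the truncation does not affect such a
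solution:
\begin{equation}\label{low}
v\text{ solves \eqref{eq} and }I(v)\le c\quad\Longrightarrow\quad|v|\le k .
\end{equation}

The next lemma provides a path through any radial solution.

\begin{lemma}\label{lem:shift}
Let $v$ be a non-trivial radial solution, and set
$v_b(x)=v\big((|x|-b)^+\big)$ for $b\in\R$. Then $b\mapsto v_b$ is continuous
from $\R$ to $\Hr$, and
\[
\lim_{b\to-\infty}\|v_b\|=0,\qquad I(v_b)\le I(v)\ \text{ for all }b,\qquad
\lim_{b\to+\infty}I(v_b)=-\infty .
\]
\end{lemma}

\begin{proof}
Extend the profile by $v(r)=v(0)$ for $r<0$. By Proposition~\ref{prop:reg},
the extension is of class $C^1$ on $\R$. Let $\omega$ be the area of the unit
sphere. Then
\[
\|v_b\|^2=\omega\int_\R\big((r+b)^+\big)^{N-1}(v^2+v'^2)\,dr .
\]
This is continuous in $b$ and tends to zero as $b\to-\infty$. Since $Dv_b(x)$
is continuous in $b$ for $x\ne0$, the map $b\mapsto v_b$ is continuous into
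$\Hr$.

Regard $\ell$ and $\tau=\phi[v]v'^2$ as continuous functions of $r\in\R$. For
$\psi\in C_c^\infty(0,+\infty)$, the choice $X=r^{-N}\psi(r)x$ in
\eqref{inner} gives
\[
\int_0^\infty\ell\,\psi'\,dr
=\int_0^\infty\tau\Big(\psi'-\frac{N-1}{r}\psi\Big)dr .
\]
That is, $(\tau-\ell)'=-(N-1)\tau/r$ on $(0,+\infty)$. Now $\tau-\ell$
vanishes at infinity and is constant for $r\le0$. Hence
\[
\ell(r)=\tau(r)-(N-1)\int_{r^+}^\infty\frac{\tau(t)}{t}\,dt
\qquad\text{for all }r\in\R .
\]
Insert this in $I(v_b)=\omega\int_\R((r+b)^+)^{N-1}\ell(r)\,dr$ and recall
that $\tau(r)=0$ for $r\le0$. Fubini's theorem gives
\[
I(v_b)=\omega\int_0^\infty\tau(t)\,K\big(t,(t+b)^+\big)\,dt,\qquad
K(t,y):=y^{N-1}-\frac{N-1}{N}\,\frac{y^N}{t}.
\]
The function $K(t,\cdot)$ increases on $[0,t]$ and decreases to $-\infty$ on
$[t,+\infty)$. As $\tau\ge0$, it follows that $I(v_b)\le I(v_0)=I(v)$. As
$\tau\not\equiv0$, monotone convergence gives $I(v_b)\to-\infty$ as
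$b\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Suppose that a non-trivial radial solution $v$ has $I(v)<c$. Then $|v|\le k$
by \eqref{low}, and since $G$ is even, $\tI(|v_b|)=I(v_b)$. Choose $b_1$ with
$I(v_{b_1})<0$. By Lemma~\ref{lem:shift}, the curve $b\mapsto|v_b|$,
$-\infty\le b\le b_1$, can be reparametrized as a path in $\Gamma(\tI)$ on
which $\tI\le I(v)<c$. This contradicts the definition of $c$. So every
non-trivial radial solution has energy at least $c$. Since $I(u)\le c$, the
solution $u$ is a radial ground state, and $I(u)=c$.
\end{proof}

\section{Dilations and existence of a ground state}\label{se6}

For $v\in\Hs$, let $v^*$ be the Schwarz symmetrization of $|v|$. We need the
following known form of the P\'olya--Szeg\H{o} inequality, and we recall its
proof by polarization \cite{BS}.

\begin{lemma}\label{lem:ps}
If $v\in\Hs$, then $v^*\in\Hr$ and $\Psi(v^*)\le\Psi(v)$.
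\end{lemma}

\begin{proof}
We may assume that $v\ge0$. Given a half-space $\Pi$, let $\varrho$ be the
reflection in its boundary. The polarization $v^\Pi\in\Hs$ equals
$\max\{v,v\circ\varrho\}$ in $\Pi$ and $\min\{v,v\circ\varrho\}$ outside. For
a.e.\ $x$, the values of $|Dv^\Pi|$ at $x$ and $\varrho(x)$ are those of
$|Dv|$, possibly interchanged. So polarization preserves $\|\cdot\|$ and
$\Psi$. Every non-negative $v\in L^2(\RN)$ has a sequence of iterated
polarizations that converges to $v^*$ in $L^2(\RN)$; see \cite{BS} or
\cite[Theorem 1]{VS}. Here that sequence is bounded in $\Hs$, so it converges
weakly in $\Hs$. The convex continuous functional $\Psi$ is weakly lower
semicontinuous, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Suppose that a non-trivial solution $v$ has $I(v)<c$. Then $|v|\le k$ by
\eqref{low}, and $I(v)>0$ by \eqref{poho}. Since $\phi$ is non-increasing,
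$\Phi$ is concave. So for every $\lambda>0$,
\[
\Phi\Big(\frac{v^2+\lambda^{-2}|\n v|^2}{2}\Big)
\le\Phi\Big(\frac{v^2+|\n v|^2}{2}\Big)
+\frac{\lambda^{-2}-1}{2}\,\phi[v]\,|\n v|^2 .
\]
Put $\gamma(\lambda)=v^*(\cdot/\lambda)$ and $\gamma(0)=0$. As $N\ge3$, this
is a continuous curve in $\Hr$, and $0\le\gamma(\lambda)\le k$.
Symmetrization commutes with dilations and preserves $\int G(v)$. Hence
Lemma~\ref{lem:ps}, the inequality above and \eqref{poho} give
\begin{align*}
\tI(\gamma(\lambda))\le I\big(v(\cdot/\lambda)\big)
&\le\lambda^N\Big(I(v)+\frac{\lambda^{-2}-1}{2}\,T(v)\Big)\\
&=\Big(\frac N2\lambda^{N-2}-\frac{N-2}{2}\lambda^N\Big)I(v).
\end{align*}
The factor in front of $I(v)$ is at most $1$ and is negative for large
$\lambda$. So $\gamma$ yields a path in $\Gamma(\tI)$ on which
$\tI\le I(v)<c$, a contradiction. Thus every non-trivial solution has energy
at least $c\ge I(u)$, and $u$ is a ground state. Its remaining properties
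were established in Section~\ref{se4}.
\end{proof}

\end{document}
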